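\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,hyperref}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
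\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title[Pointwise convergence without commutativity]{Pointwise convergence without commutativity\\ under quantitative uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis and Host conjectured that the averages of $f(T^nx)\,g(S^{p(n)}x)$ converge almost everywhere when $T$ has zero entropy, $S$ is unrelated to $T$, and $p$ is a non-linear integer polynomial. We prove this when one of the two transformations has multiple correlations that decay on average slightly faster than all powers of the logarithm, modulo eigenfunctions. In particular, the conjecture holds for every $S$ when $T$ is a horocycle map or a unipotent translation on a quotient of a simple Lie group. The main result is an orthogonality theorem for almost every polynomial orbit of an arbitrary system, with one exceptional set for all weights. The general conjecture remains open.
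\end{abstract}

\maketitle

\section{Introduction and main results}

Let $T,S$ be invertible measure preserving transformations of a Lebesgue probability space $(X,\mu)$, and let $p\in\Z[t]$ have degree at least $2$. Frantzikinakis and Host \cite{FH} proved that if $T$ has zero entropy, then for $f,g\in L^\infty(\mu)$ the averages
\begin{equation}\label{E:main}
\frac1N\sum_{n=1}^N f(T^nx)\,g(S^{p(n)}x)
\end{equation}
converge in $L^2(\mu)$, whether or not $T$ and $S$ commute. Extensions with more terms appear in \cite{HSY1,X}. The analogous statement can fail when both iterates are linear \cite{A} and when both are non-linear \cite{HSY2}.

It was conjectured in \cite[Section 1.4]{FH} that the averages \eqref{E:main} also converge almost everywhere. It was shown there that this would follow from pointwise convergence of all the averages of
\begin{equation}\label{E:shifts}
g_1(S^{p(n+1)}x)\cdots g_\ell(S^{p(n+\ell)}x).
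\end{equation}
The latter is known when $S$ is a K-system \cite{DL}, but it is open in general. The theorems of \cite{KMT,KMPWW} require polynomials of distinct degrees, and the recent theorem \cite{O} for mixing transformations concerns linear iterates. In this article we prove cases of the conjecture in which $S$ is completely arbitrary, without proving that the averages of \eqref{E:shifts} converge.

\subsection{Results}
For $A\in\N$ we let $\theta_A(L):=\exp(-(\log\log L)^A)$.

\begin{definition}
A real valued $f\in L^\infty(\mu)$ is \emph{quantitatively uniform} for $T$ if for all $s,A\in\N$ and all sufficiently large $L$ we have
\begin{equation}\label{E:qu}
\frac1{L^s}\sum_{h\in[-L,L]^s}\Bigl|\int\prod_{\omega\in\{0,1\}^s}T^{\omega\cdot h}f\,d\mu\Bigr|\leq\theta_A(L).
\end{equation}
We call $T$ \emph{regular} if its eigenfunctions and its quantitatively uniform functions span a dense subspace of $L^2(\mu)$.
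\end{definition}

In a weakly mixing system, the left side of \eqref{E:qu} tends to $0$ for every bounded $f$ of mean zero. So for such systems regularity only asks for a slow rate on a dense set.

\begin{theorem}\label{T:main}
Let $T,S$ be measure preserving transformations of $(X,\mu)$, with $T$ of zero entropy, and let $p\in\Z[t]$ with $\deg(p)\geq2$. If at least one of $T,S$ is regular, then for all $f,g\in L^\infty(\mu)$ the averages \eqref{E:main} converge almost everywhere.
\end{theorem}

The limit is the one identified in \cite[Theorem 1.2]{FH}. It vanishes if $f$ is orthogonal to the rational Kronecker factor of $T$, or $g$ to that of $S$. The substantial case of the theorem is the one where $T$ is regular. It covers the standard zero entropy systems with Lebesgue spectrum.

\begin{corollary}\label{C:unipotent}
Let $G$ be a connected non-compact simple Lie group with finite center, $\Gamma$ a lattice in $G$, and $u\in G$ a non-central $\operatorname{Ad}$-unipotent element. Let $T$ be translation by $u$ on $G/\Gamma$. Then the averages \eqref{E:main} converge almost everywhere for every transformation $S$ that preserves the Haar measure, all bounded $f,g$, and all $p\in\Z[t]$ with $\deg(p)\geq2$.
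\end{corollary}

Theorem~\ref{T:main} is deduced from two statements in which $T$ does not appear. We use the following notions; the Gowers norms $\norm{\cdot}_{U^s[L]}$ are recalled in Section~\ref{SS:notation}.

\begin{definition}
A sequence $a\colon\N\to[-1,1]$ is \emph{deterministic} if for every $\delta>0$ there are $H\in\N$ and $\CW\subset[-1,1]^H$ such that, for all large $N$,
\begin{equation}\label{E:det}
2|\CW|\leq e^{\delta H}\quad\text{and}\quad
\E_{n\in[N]}\min_{w\in\CW}\E_{h\in[H]}|a(n+h)-w_h|\leq\delta.
\end{equation}
It is \emph{quantitatively uniform} if for all $s,A\in\N$ there is $L_0$ such that
\begin{equation}\label{E:quseq}
\E_{n\in[N]}\norm{a(n+\cdot)}_{U^s[L]}\leq\theta_A(L)
\end{equation}
whenever $L$ is a power of $2$ and $L_0\leq L\leq N$.
\end{definition}

The following is our main result.

\begin{theorem}\label{T:universal}
Let $(X,\mu,S)$ be an arbitrary system, $g\in L^\infty(\mu)$, and $p\in\Z[t]$ with $\deg(p)\geq2$. There is a set $X_0$ of full measure such that
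\begin{equation}\label{E:orth}
\lim_{N\to\infty}\frac1N\sum_{n=1}^Na(n)\,g(S^{p(n)}x)=0
\end{equation}
for every $x\in X_0$ and every deterministic, quantitatively uniform sequence $a$.
\end{theorem}

\begin{remarks}
$\bullet$ No rate is required in the zero entropy assumption, and nothing is required of $S$ or $g$.

$\bullet$ The result fails for $p(n)=n$. Take $S$ to be a horocycle map, $g$ smooth of mean zero, and $a(n)=g(S^nx)$.

$\bullet$ If $F$ satisfies \eqref{E:qu} for a transformation $U$, then $F\otimes f$ satisfies it for $U\times T$, for every $T$ and every bounded real $f$. So if $U$ has zero entropy, then for \emph{all} $T$ of zero entropy and \emph{all} $S$, the averages of $F(U^ny)f(T^nx)g(S^{p(n)}x)$ tend to $0$ for almost every $(y,x)$.
\end{remarks}

When the rate is imposed on $g$ instead, a Borel--Cantelli argument suffices.

\begin{proposition}\label{P:Sside}
If $g$ is quantitatively uniform for $S$ and $\deg(p)\geq2$, then for almost every $x$ the identity \eqref{E:orth} holds for every deterministic sequence $a$.
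\end{proposition}

\subsection{Methods}
Let $d=\deg(p)$ and $G(y)=g(S^yx)$. At scale $N$, the points $p(n),p(n+1),\dots$ are about $N^{d-1}$ apart. By \cite{KKL}, the correlations \eqref{E:shifts} only see the structure of $G$ on intervals of that length. What is left of $G$ after removing this structure is orthogonal to deterministic sequences, by a finitary form of the argument that derives Sarnak's conjecture from Chowla's (see \cite{AKLR}).

Structure that persists on much longer intervals is visible on long blocks of $n$, and it is annihilated by the uniformity of $a$. So a correlation at scale $N$ forces some structure of $G$ to disappear near the length $N^{d-1}$. This can happen at any given scale, but it consumes energy. We show that a set of bad points of local density $\eta$ consumes at least $\eta^{1-\gamma}$ units, for a fixed $\gamma>0$. We measure energy at a complexity adapted to $\eta$, and the gain $\eta^\gamma$ lets us sum over all scales and all densities.

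The structured parts have to be of polynomial complexity in $1/\eta$, and for this reason they are unbounded. Since the entropy assumption has no rate, we must prove that they are uniformly integrable along polynomial orbits. This is done with a stopping time argument and Bourgain's circle method \cite{B89}.

Counting scales by energy goes back to Bourgain's double recurrence theorem \cite{B90}. The $\ell^p$-improving and Rademacher--Menshov inequalities play related roles in \cite{KMT}. The decomposition in Section~\ref{S:approx} is a variational relative of those in \cite{G,TTV}.

\subsection{Further directions}
We do not settle the conjecture when neither transformation is regular. The two orbits may then share highly complex structure that survives for very many scales, and our energy count does not detect it.

\begin{problem*}
Can the rate in Theorem~\ref{T:main} be removed when $T$ is mixing, or when $T$ has polynomial word complexity?
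\end{problem*}

\subsection{Notation}\label{SS:notation}
We write $[N]=\{1,\dots,N\}$, $\e(t)=e^{2\pi it}$, $t_+=\max(t,0)$, and $\E$ for an average over a finite set. Norms on $\ell^q(\Z)$ are not normalized. A dyadic interval is a set $[i2^t,(i+1)2^t)\cap\Z$. For a real sequence $a$ we let
\[
\norm a_{U^s[L]}^{2^s}:=L^{-s-1}\sum_{n\in\Z,\,h\in\Z^s}\ \prod_{\omega\in\{0,1\}^s}(a\one_{[L]})(n+\omega\cdot h).
\]
Throughout, $p$ has degree $d\geq2$ and leading coefficient $\beta$, and implied constants may depend on $p$. After translating $g$ we may assume that $p(0)=0$.

Fix $\Lambda\in\N$ such that $|p(n)|+|\beta|N^d\leq\Lambda N^d$ whenever $1\leq n\leq2N$, and fix $b\in\N$ with $2^b\geq4\Lambda$. A \emph{box of scale $j$} is a dyadic interval $B$ of length $2^bN^d$, where $N=2^j$. Its \emph{core} consists of the $x\in B$ with $x\pm\Lambda N^d\in B$. The core contains at least half of $B$.

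\section{Background and tools}

\subsection{Polynomial averages on the integers}
Let $M_NF(x):=\E_{n\in[N]}F(x+p(n))$. By \cite{HKLMY} there is $q>2$ such that
\begin{equation}\label{E:improving}
\norm{M_NF}_q\ll N^{-d(1/2-1/q)}\norm F_2.
\end{equation}

We also need the following facts from \cite[Section 6]{B89}. For $\alpha\in\mathbb Q/\Z$ with denominator $u$, let $\mathfrak S(\alpha):=\E_{r\in[u]}\e(\alpha p(r))$. Let $v_N(\xi):=\int_0^1\e(\beta N^dt^d\xi)\,dt$, and put
\[
\lambda_{s,N}(\xi):=\sum_\alpha\mathfrak S(\alpha)\,v_N(\xi-\alpha)\,\zeta(10^s(\xi-\alpha)).
\]
Here $\alpha$ runs over the fractions with denominator in $[2^s,2^{s+1})$, and $\zeta$ is a fixed smooth cutoff equal to $1$ near $0$. There is $c_0\in(0,1/2)$ such that:
\begin{itemize}
\item $|\mathfrak S(\alpha)|\ll u^{-c_0}$;
\item the multiplier of $M_N$ is $\sum_{s\geq0}\lambda_{s,N}+O(N^{-c_0})$;
\item the maximal operator of the multipliers $\lambda_{s,N}$, over $N\in2^\N$, has norm $O(2^{-c_0s})$ on $\ell^2(\Z)$.
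\end{itemize}

For $W\in\N$ we define a positive operator, with $[\cdot]$ denoting rounding towards $0$:
\[
\wt M_NF(x):=\E_{r\in[W]}\int_0^1F\bigl(x+p(r)+W[\beta N^dt^d/W]\bigr)\,dt.
\]
The probability $\pi_i$ that $|[\beta N^dt^d/W]|=i$ decreases with $i$, and
\begin{equation}\label{E:pi}
\sum_{i<u}\pi_i\ll(Wu/N^d)^{1/d}.
\end{equation}
Hence $\wt M_N$ is a convex combination of averages over progressions of difference $W$. The progressions with at most $u$ terms have total weight $O((Wu/N^d)^{1/d})$.

\begin{lemma}\label{L:Bourgain}
Let $Q$ be a large power of $2$ and $W=Q!$. Then the sublinear operator
\[
\CM F:=\sup_{N\in2^\N,\ N\geq W^{2d}}|M_NF-\wt M_NF|
\]
has norm $O(Q^{-c_0})$ on $\ell^2(\Z)$.
\end{lemma}

\begin{proof}
The multiplier of $\wt M_N$ is $w_N(\xi)\,\E_{r\in[W]}\e(\xi p(r))$, where
\[
w_N(\xi):=\int_0^1\e\bigl(\xi W[\beta N^dt^d/W]\bigr)\,dt.
\]
Write $\xi=\alpha+\xi'$ with $\alpha\in W^{-1}\Z$ and $|\xi'|\leq1/(2W)$. Partial summation and \eqref{E:pi} give $w_N(\xi)\ll(N^d|\xi'|)^{-1/d}$, and $v_N(\xi')$ obeys the same bound. So both are $O(N^{-1/2})$ if $|\xi'|>1/N$. If $|\xi'|\leq1/N$, then
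\[
w_N(\xi)=v_N(\xi')+O(W/N),\qquad
\E_{r\in[W]}\e(\xi p(r))=\mathfrak S(\alpha)+O(W^d/N).
\]
Thus for $N\geq W^{2d}$ the multiplier of $\wt M_N$ is $\mathfrak S(\alpha)w_N(\xi)+O(N^{-1/2})$.

Every fraction of denominator less than $Q$ lies in $W^{-1}\Z$. In $\sum_{2^s<Q}\lambda_{s,N}(\xi)$, the fractions other than $\alpha$ therefore contribute $O(Q^2W^{1/d}/N)=O(N^{-1/2})$. So, up to $O(N^{-1/2})$, this sum equals $\mathfrak S(\alpha)w_N(\xi)$ if $\alpha$ has denominator less than $Q$, and $0$ otherwise.

It follows that the multiplier of $M_N-\wt M_N$ is
\[
\sum_{2^s\geq Q}\lambda_{s,N}-w_N\chi+O(N^{-c_0}),
\]
where $\chi$ does not depend on $N$ and $\norm\chi_\infty\ll Q^{-c_0}$. The first term is handled by the facts quoted above, and the second by the Hardy--Littlewood maximal inequality along $W\Z$. For the third, apply Plancherel's theorem and sum over $N$.
\end{proof}

\subsection{Correlation sequences}
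Let $\CC_k$ be the closed convex hull, for pointwise convergence, of the sequences
\[
y\mapsto\E_{z\in Z}\prod_{i=1}^kF_i(z+yu_i),\qquad y\in\Z,
\]
where $Z$ is a finite abelian group, $u_i\in Z$, and $F_i\colon Z\to[-1,1]$. This set is compact, symmetric and translation invariant. Since $W^{-1}\one_{y\equiv r\,(W)}=\E_{z\in\Z/W\Z}\one_{z=0}\one_{z+y=r}$, we have
\begin{equation}\label{E:residue}
c\in\CC_k\ \Longrightarrow\ W^{-1}\one_{r+W\Z}\cdot c\in\CC_{k+2}.
\end{equation}

The next lemma is a version of \cite[Lemma 3.5]{FHK}. We need it without an error term, so we give the proof, which is the PET induction of \cite{Be}.

\begin{lemma}\label{L:anti}
For every $k$ there is $s=s(k,d)$ such that for all $c\in\CC_k$, all $P\in\Z[t]$ of degree at most $d$, all $L\in\N$, and all real sequences $a$,
\[
\bigl|\E_{n\in[L]}a(n)c(P(n))\bigr|\ll_k\norm a_{U^s[L]}.
\]
\end{lemma}

\begin{proof}
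We may assume that $a$ is supported on $[L]$. For a family $\mathcal F=(P_i)$ of formal polynomials of degree at most $d$ with coefficients in a finite abelian group $Z$, let
\[
I(a,\mathcal F):=\sup_{|F_i|\leq1}\Bigl(\E_{z\in Z}\Bigl|\frac1L\sum_na(n)\prod_iF_i(z+P_i(n))\Bigr|^2\Bigr)^{1/2}.
\]
It suffices to bound this for families with at most $k$ members. Constant polynomials can be discarded. Let $P_1$ have least degree among the others. Expanding the square and translating $z$ by $-P_1(n)$, we get
\begin{equation}\label{E:vdc}
I(a,\mathcal F)^2\leq\frac1L\sum_{|h|<L}I(\Delta_ha,\mathcal F_h).
\end{equation}
Here $\Delta_ha(n):=a(n)a(n+h)$, and $\mathcal F_h$ consists of the polynomials $P_i(n)-P_1(n)$ and $P_i(n+h)-P_1(n)$. The inequality also holds for the empty family, with $\mathcal F_h$ empty.

The type of a family lists, for the degrees $d,d-1,\dots,1$, the number of distinct leading coefficients of that degree. Passing to $\mathcal F_h$ keeps these numbers above $\deg(P_1)$ and lowers the one at $\deg(P_1)$. So the type decreases lexicographically, while the size at most doubles. By K\H{o}nig's lemma there is $s=s(k,d)$ such that only constants remain after $s-1$ steps. Iterating \eqref{E:vdc} and using the Cauchy--Schwarz inequality gives
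\[
I(a,\mathcal F)^{2^s}\ll_k L^{-(s-1)}\sum_{h\in\Z^{s-1}}\Bigl|\frac1L\sum_n\Delta_{h_1}\cdots\Delta_{h_{s-1}}a(n)\Bigr|^2=\norm a_{U^s[L]}^{2^s}.\qedhere
\]
\end{proof}

We use the following case of \cite[Theorem 1.6]{KKL}. Let $P_0=0$, and let $P_1,\dots,P_\ell\in\Z[t]$ be fixed polynomials of degree at most $d$, with all differences $P_i-P_{i'}$ non-constant for $0\leq i<i'\leq\ell$. There are $t,C$ with the following property. Suppose that $N\geq C\delta^{-C}$, that $f_0,\dots,f_\ell$ take values in $[-1,1]$ and are supported on an interval $B$ of length $2^bN^d$, and that
\[
\Bigl|\sum_x\E_{n\in[N]}\prod_{i=0}^\ell f_i(x+P_i(n))\Bigr|\geq\delta|B|.
\]
Then
\begin{equation}\label{E:KKL}
\sum_y\E_{h,h'\in E_1\times\dots\times E_u}\prod_{\omega\in\{0,1\}^u}f_1(y+\omega\cdot(h-h'))\geq C^{-1}\delta^C|B|.
\end{equation}
Here $u=\ell t$, and the list $E_1,\dots,E_u$ contains $t$ copies of $\beta_i\cdot([-N^{d_i},N^{d_i}]\cap\Z)$ for each $i\neq1$, where $d_i$ and $\beta_i$ are the degree and leading coefficient of $P_1-P_i$.

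\begin{proposition}\label{P:control}
For every $H\in\N$ there are $k,C\in\N$ such that the following holds. Let $B$ be a box of scale $j$, let $N=2^j$, and let $F_0,\dots,F_{H-1}\colon\Z\to[-1,1]$ be supported on $B$. Then
\[
\sum_{x\in B}\Bigl|\E_{n\in[N]}\prod_{i=0}^{H-1}F_i(x+p(n+i))\Bigr|
\leq C|B|\Bigl(\frac1N+\E_I\sup_{c\in\CC_k}|\E_{y\in I}F_0(y)c(y)|\Bigr)^{1/C},
\]
where $I$ runs over the dyadic subintervals of $B$ of length $N^{d-1}$.
\end{proposition}

\begin{proof}
Write the left side as $\delta|B|$. We apply \eqref{E:KKL} to the polynomials $p(n),\dots,p(n+H-1)$, with $f_1=F_0$ and with $f_0$ supplying the signs. Either $N<C\delta^{-C}$, and we are done, or $\sum_yF_0(y)D(y)\geq C^{-1}\delta^C|B|$. Here $D$ is the average over $h'$ of the functions
\[
D_{h'}(y):=\E_{h\in E_1\times\dots\times E_u}\prod_{\omega\neq0}F_0(y+\omega\cdot(h-h')).
\]
It suffices to show that on each $I=y_0+[0,N^{d-1})$, the function $D_{h'}$ agrees with a bounded multiple of an element of $\CC_k$, where $k=2^u$.

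The degrees $d_i$ are $d-1$ or $d$. So $E_i+[0,N^{d-1})$ lies in an integer interval $J_i$ with $|J_i|\ll_H|E_i|$. Identify $\prod_iJ_i$ with $Z:=\prod_i\Z/|J_i|\Z$. For $\omega\neq0$, let $e_\omega$ be a coordinate vector in a direction $i$ with $\omega_i=1$, and put $G_\omega(z):=F_0(y_0+\omega\cdot(z-h'))$ for $z\in\prod_iJ_i$. For $y\in I$ we have
\[
\E_{z\in Z}\one_{E_1\times\dots\times E_u}(z)\prod_{\omega\neq0}G_\omega(z+(y-y_0)e_\omega)
=D_{h'}(y)\prod_i\frac{|E_i|}{|J_i|},
\]
because no wrap-around occurs on the support of the indicator function.
\end{proof}

\subsection{Deterministic sequences}
For $\ve\in(0,1/2)$ let $\CA:=\ve\Z\cap[-2/\ve,2/\ve]$, and let $\kappa(t)$ be a point of $\CA$ nearest to $t$, with a fixed rule for ties. Then $|t-\kappa(t)|\leq\ve+(|t|-2/\ve)_+$. For a real sequence $r$ we define
\begin{align*}
\tau_N(r)&:=\E_{n\in[N]}(|r(n)|-2/\ve)_+,\\
\sigma_N(r)&:=\max_{0\leq h<H}\ \max_{\alpha\in\CA^h}\Bigl|\E_{n\in[N]}r(n)\prod_{i=1}^h\one_{\kappa(r(n+i))=\alpha_i}\Bigr|.
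\end{align*}

\begin{lemma}\label{L:entropy}
Let $N\geq H$. Suppose that $a\colon[2N]\to[-1,1]$ satisfies \eqref{E:det} with $\delta=\ve^4$, and that $|r|\leq R$ with $R\geq1$. Then for every $N'\leq N$,
\[
\Bigl|\frac1N\sum_{n=1}^{N'}a(n)r(n)\Bigr|\leq9\ve+2\tau_N(r)+|\CA|^H\sigma_N(r)+O_{\ve,H}(R/N).
\]
\end{lemma}

\begin{proof}
Shifting $n$ by at most $H$ costs $O_{\ve,H}(R/N)$, and we suppress these errors. The left side is at most $\E_{n\in[N]}|\E_{h\in[H]}a(n+h)r(n+h)|$.

Regard $V_h:=\kappa(r(n+h))$ as random variables, with $n$ uniform in $[N]$. Replacing $r(n+h)$ by $V_h$ costs $\ve+\tau_N(r)$. Replacing the block of $a$ by the nearest word in $\CW$ then costs $2\ve^3\leq\ve$. It remains to bound $\E_n\max_{w\in\CW}|\E_hw_hV_h|$.

Let $Y_h$ be the conditional expectation of $V_h$ given $V_{h+1},\dots,V_H$. Summing over the possible values of these variables, we get
\[
\E_n|Y_h|\leq\ve+\tau_N(r)+|\CA|^H\sigma_N(r).
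\]
The variables $V_h-Y_h$, taken in reverse order, are martingale differences bounded by $4/\ve$. The Azuma--Hoeffding bound for exponential moments gives
\[
\E_n\max_{w\in\CW}|\E_hw_h(V_h-Y_h)|\leq\frac4\ve\sqrt{\frac{2\log(2|\CW|)}H}\leq6\ve.
\]
Adding these estimates proves the lemma.
\end{proof}

\begin{lemma}\label{L:orbits}
Let $f\colon X\to[-1,1]$ be measurable. If $T$ has zero entropy, then $(f(T^nx))$ is deterministic for almost every $x$. If $f$ is quantitatively uniform, then so is $(f(T^nx))$ for almost every $x$.
\end{lemma}

\begin{proof}
Almost every ergodic component of a zero entropy system has zero entropy, so for the first assertion we may assume ergodicity. Approximate $f$ uniformly within $\delta/4$ by a function with values in $[-1,1]$ that is measurable for a finite partition $\CP$. The entropy of $\bigvee_{h\in[H]}T^{-h}\CP$ is $o(H)$. So for large $H$, at most $e^{\delta H/2}$ of its atoms cover a set of measure $1-\delta/4$. The ergodic theorem gives \eqref{E:det}.

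For the second assertion let $u_L(x):=\norm{(f(T^nx))_n}_{U^s[L]}$. The integral of $u_L^{2^s}$ is at most the left side of \eqref{E:qu}. Hence for every $A$ and all large $L$ we have
\begin{equation}\label{E:uL}
\int u_L\,d\mu\leq\theta_{A+1}(L).
\end{equation}
By the maximal ergodic theorem, the set where $\sup_N\E_{n\in[N]}u_L(T^nx)>\theta_A(L)$ has measure at most $\theta_{A+1}(L)/\theta_A(L)$. This is summable over the powers of $2$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\section{Approximation by correlation sequences}\label{S:approx}

In this section we fix $G\colon\Z\to[-1,1]$, integers $k,W\geq1$, and reals $K\geq1$ and $R\geq2$. We use the Huber function
\[
\rho(t):=\begin{cases}t^2/2&\text{if }|t|\leq R,\\ R|t|-R^2/2&\text{if }|t|>R.\end{cases}
\]
Its derivative $\rho'$ is the truncation to $[-R,R]$.

A \emph{cell} of a dyadic interval is a non-empty intersection of the interval with a residue class modulo $W$. For every cell $Y$ we choose $\phi_Y\in K\CC_k$ that maximizes
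\[
J_Y(\phi):=\E_{y\in Y}\bigl(G(y)\phi(y)-\rho(\phi(y))\bigr),
\]
and we put $\Phi_Y:=\rho'\circ\phi_Y$.

\begin{lemma}\label{L:cell}
For every cell $Y$ the following hold, with all averages taken over $Y$.
\begin{enumerate}
\item $0\leq J_Y(\phi_Y)\leq1/2$.
\item $\E\,\Phi_Y^2\leq4$ and $\E|\phi_Y-\Phi_Y|\leq2/R$.
\item $|\E(G-\Phi_Y)c|\leq2/K$ for every $c\in\CC_k$.
\item $\E(\rho'\circ\psi-\Phi_Y)^2\leq2(J_Y(\phi_Y)-J_Y(\psi))$ for every $\psi\in K\CC_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $Y$. Part (1) follows from $J(0)=0$ and $|t|-\rho(t)\leq1/2$.

Since $|t|\leq\rho(t)/2+1$ and $J(\phi)\geq0$, we have $\E\rho(\phi)\leq\E|\phi|\leq\E\rho(\phi)/2+1$. So $\E\rho(\phi)\leq2$ and $\E|\phi|\leq2$. Part (2) follows from $\rho'(t)^2\leq2\rho(t)$ and $R|t-\rho'(t)|\leq\rho(t)$.

Differentiating $J$ along the segment from $\phi$ to $\psi\in K\CC_k$ gives
\begin{equation}\label{E:variational}
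\E(G-\Phi)(\psi-\phi)\leq0.
\end{equation}
As $\Phi\phi\geq0$, we get $\E(G-\Phi)\psi\leq\E|\phi|\leq2$. Taking $\psi=\pm Kc$ proves (3).

Finally, $\rho$ is convex and $\rho'$ is $1$-Lipschitz, so
\[
\rho(u)\geq\rho(t)+\rho'(t)(u-t)+\tfrac12(\rho'(u)-\rho'(t))^2.
\]
Using this with $u=\psi(y)$ and $t=\phi(y)$, together with \eqref{E:variational}, proves (4).
\end{proof}

Let $\CP$ be a partition of a dyadic interval $\Omega$ into dyadic intervals. We define $\phi_\CP$ and $\Phi_\CP$ to be $\phi_Y$ and $\Phi_Y$ on each cell $Y$ of each member of $\CP$, and $0$ outside $\Omega$. The \emph{energy} of $\CP$ is $\CE(\CP):=\sum_Y|Y|J_Y(\phi_Y)$, summed over these cells.

If $\CP'$ refines $\CP$, then on each cell of $\CP'$ the function $\phi_\CP$ agrees with an element of $K\CC_k$. So parts (1) and (4) give
\begin{equation}\label{E:energy}
0\leq\CE(\CP)\leq\frac{|\Omega|}2,\qquad
\norm{\Phi_{\CP'}-\Phi_\CP}_2^2\leq2\bigl(\CE(\CP')-\CE(\CP)\bigr).
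\end{equation}

\section{Counting the bad scales}\label{S:count}

Fix $\ve\in(0,1/2)$ and $H,L_0\in\N$. Let $k$ be given by Proposition~\ref{P:control}, let $s:=s(k+2,d)$ be given by Lemma~\ref{L:anti}, and let $A:=\lceil4/c_0\rceil$. In this section constants may depend on $\ve,H,L_0$.

A sequence $a\colon[2N]\to[-1,1]$ is \emph{admissible at scale $N$} if it satisfies \eqref{E:det} with $\delta=\ve^4$ for some $\CW$, and \eqref{E:quseq} for all powers of two $L\in[L_0,N]$. Let $G\colon\Z\to[-1,1]$ and $N=2^j$. We call $x\in\Z$ \emph{$j$-bad} if
\[
\Bigl|\frac1N\sum_{n=1}^{N'}a(n)G(x+p(n))\Bigr|\geq40\ve
\]
for some $N'\leq N$ and some $a$ that is admissible at scale $N$.

\begin{proposition}\label{P:count}
For every large $l_0$ there is $C(l_0)$ with the following property. For every $G\colon\Z\to[-1,1]$ and every box $\Omega$, there is $\mathcal Z\subset\Omega$ with $|\mathcal Z|\ll|\Omega|/l_0$ and
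\[
\sum_{B\subset\Omega}|E_B|\leq C(l_0)|\Omega|.
\]
The sum is over all boxes in $\Omega$, and for a box $B$ of scale $j$, the set $E_B$ consists of the $j$-bad points of the core of $B$ that are not in $\mathcal Z$.
\end{proposition}

\subsection{Parameters}
Let $q$ be as in \eqref{E:improving} and put $\gamma:=1/2-1/q$. Note that $(1-\gamma)q/2>1$. For a \emph{level} $l\geq l_0$ we set
\[
\eta:=2^{-l},\quad R:=\eta^{-2},\quad K:=\eta^{-6C},\quad
m:=2\lceil\eta^{-\gamma/2}\rceil,\quad L:=2^{m/2},\quad W:=Q!.
\]
Here $C$ is the constant of Proposition~\ref{P:control}, and $Q$ is the least power of $2$ with $Q\geq l^{2/c_0}$. We write $o(1)$ for quantities that tend to $0$ as $l\to\infty$, uniformly in $G$, $\Omega$, and the boxes and points involved.

For large $l$ we have $KW\leq\exp(l^{3/c_0})$, while $\log\log L\asymp l$. So
\begin{equation}\label{E:sizes}
KW^2\theta_A(L)=o(1),\qquad L\geq\max\{L_0,\,H,\,W^{2d},\,K\eta^{-2},\,R^d\}.
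\end{equation}

We apply Section~\ref{S:approx} with these parameters. We write $\phi_i,\Phi_i$ for the functions attached to the partition of $\Omega$ into dyadic intervals of length $2^i$.

Let $B\subset\Omega$ be a box of scale $j\geq4m$. Its \emph{short} and \emph{long} intervals are its dyadic subintervals of lengths $N^{d-1}$ and $2^mN^{d-1}$ respectively. We put
\[
\Phi_B^-:=\one_B\Phi_{(d-1)j},\qquad
\Phi_B^+:=\one_B\Phi_{(d-1)j+m},\qquad
\phi_B^+:=\one_B\phi_{(d-1)j+m},
\]
and $\Psi_B:=(|\Phi_B^+|-1/\ve)_+$. All these objects depend on $l$.

\subsection{Uniform integrability}
Lemma~\ref{L:cell} shows that $\Psi_B$ has a small mean. Polynomial values are biased in residue classes, so this alone does not control $M_N\Psi_B$ on a sparse set of points. The next lemma removes, for all scales at once, the set where this bias matters.

\begin{lemma}\label{L:UI}
For every large $l$ there is $\mathcal Z_l\subset\Omega$ with $|\mathcal Z_l|\ll l^{-2}|\Omega|$ such that the following holds. For every box $B\subset\Omega$ of scale $j\geq4m$, we have $M_N\Psi_B(x)\leq9\ve$ for all but $O(\eta^2|B|)$ of the points $x\notin\mathcal Z_l$ in the core of $B$.
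\end{lemma}

\begin{proof}
We may assume that $\Omega$ has scale at least $4m$.

\emph{Step 1: the model operator.} We have $\Psi_B\leq\ve(\Phi_B^+)^2/4$. So by Lemma~\ref{L:cell}(2), the mean of $\Psi_B$ on each cell of a long interval is at most $\ve$.

Let $D:=2^mN^{d-1}$, and consider a progression in $B$ with difference $W$ and $u>D/W$ terms. It meets at most $3Wu/D$ cells, each with at most $2D/W$ points. So the mean of $\Psi_B$ on it is at most $6\ve$. By \eqref{E:pi}, the shorter progressions have total weight $O(2^{-3m/d})$ in $\wt M_N$. Since $\Psi_B\leq R$, for large $l$ we get
\begin{equation}\label{E:model}
\wt M_N\Psi_B\leq7\ve\quad\text{on the core of }B.
\end{equation}

\emph{Step 2: stopping boxes.} Let $\CS_1:=\{\Omega\}$. Given $\CS_t$, let $\CS_{t+1}$ consist, for each $B\in\CS_t$, of the maximal boxes $B'\subsetneq B$ of scale at least $4m$ such that
\[
\sum_{y\in B'}|\Phi^+_{B'}(y)-\Phi^+_B(y)|^2>\eta^2|B'|.
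\]
Let $U_t$ be the union of the boxes in $\CS_t$. Let $\CP_t$ be the partition of $\Omega$ into the long intervals of these boxes and the singletons of $\Omega\setminus U_t$. Then $\CP_{t+1}$ refines $\CP_t$, and $\Phi_{\CP_t}=\Phi_B^+$ on each $B\in\CS_t$. By \eqref{E:energy},
\[
\eta^2\sum_t|U_{t+1}|\leq\sum_t\norm{\Phi_{\CP_{t+1}}-\Phi_{\CP_t}}_2^2\leq|\Omega|.
\]
The sets $U_t$ decrease. So with $t_*:=2^{3l}$ we have $|U_{t_*+1}|\leq\eta|\Omega|$.

\emph{Step 3: a maximal estimate.} Let $\Psi^{(t)}:=(|\Phi_{\CP_t}|-1/\ve)_+$. For $t\leq t_*$, the binary expansion of $t-1$ writes $\Psi^{(t)}-\Psi^{(1)}$ as a sum of increments
\[
\Psi^{(1+(i+1)2^v)}-\Psi^{(1+i2^v)},
\]
with at most one increment for each $0\leq v<3l$. For fixed $v$, the squared $\ell^2$ norms of these increments have sum at most $|\Omega|$, by \eqref{E:energy}. Also $\norm{\Psi^{(1)}}_2^2\leq4|\Omega|$.

We bound the maximum over $i$ by the square function over $i$ and apply Lemma~\ref{L:Bourgain}. This gives
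\[
\Bigl\Vert\max_{t\leq t_*}\CM\Psi^{(t)}\Bigr\Vert_2\ll l\,Q^{-c_0}|\Omega|^{1/2}\leq l^{-1}|\Omega|^{1/2}.
\]
Hence the set
\[
\mathcal Z_l:=U_{t_*+1}\cup\{x\in\Omega\colon\max_{t\leq t_*}\CM\Psi^{(t)}(x)>\ve\}
\]
has the required size.

\emph{Step 4: conclusion.} Suppose that $B$ is not contained in $\mathcal Z_l$. The smallest stopping box that contains $B$ lies in some $\CS_t$ with $t\leq t_*$. By the stopping rule, $F:=\one_B|\Psi_B-\Psi^{(t)}|$ satisfies $\norm F_2^2\leq\eta^2|B|$.

For $x\notin\mathcal Z_l$ in the core of $B$, both $M_N$ and $\wt M_N$ only use points of $B$, and $N\geq W^{2d}$. Passing from $\Psi_B$ to $\Psi^{(t)}$ and back, we get
\[
M_N\Psi_B(x)\leq\wt M_N\Psi_B(x)+\ve+M_NF(x)+\wt M_NF(x).
\]
Both operators are contractions of $\ell^2(\Z)$. So the lemma follows from \eqref{E:model} and Chebyshev's inequality.
\end{proof}

\subsection{Bad points consume energy}

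\begin{lemma}\label{L:fresh}
Let $l$ be large and let $B\subset\Omega$ be a box of scale $j\geq4m$ such that
\begin{equation}\label{E:stale}
\norm{\Phi_B^--\Phi_B^+}_2^2\leq\eta^{1-\gamma}|B|.
\end{equation}
Then the core of $B$ contains $o(\eta|B|)$ points that are $j$-bad and not in $\mathcal Z_l$.
\end{lemma}

\begin{proof}
On $B$ we decompose
\[
G=(G-\Phi_B^-)+(\Phi_B^--\Phi_B^+)+(\Phi_B^+-\phi_B^+)+\phi_B^+.
\]
We bound the contribution of each term to $N^{-1}|\sum_{n\leq N'}a(n)G(x+p(n))|$, for $x\notin\mathcal Z_l$ in the core. Each bound holds outside a set of $o(\eta|B|)$ points, and this set does not depend on $N'$ or on the admissible sequence $a$.

\emph{The second term.} By \eqref{E:improving} and \eqref{E:stale}, we have
\begin{equation}\label{E:second}
M_N|\Phi_B^--\Phi_B^+|(x)\leq\ve
\end{equation}
outside a set of $O(\eta^{(1-\gamma)q/2}|B|)=o(\eta|B|)$ points.

\emph{The third term.} By Lemma~\ref{L:cell}(2), its $\ell^1$ norm is at most $2\eta^2|B|$. So it contributes at most $\ve$ outside a set of $O(\eta^2|B|)$ points.

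\emph{The fourth term.} Since $|\phi_B^+|\leq K$ and $N\geq L^8$, its contribution is at most
\[
\E_{n\in[N]}\bigl|\E_{h\in[L]}a(n+h)\phi_B^+(x+p(n+h))\bigr|+o(1).
\]
By \eqref{E:residue}, on each long interval $\phi_B^+$ agrees with an element of $KW^2\CC_{k+2}$. Suppose that the points $x+p(n+h)$, $h\in[L]$, lie in one long interval. Then Lemma~\ref{L:anti} bounds the inner average by $O(KW^2\norm{a(n+\cdot)}_{U^s[L]})$. By \eqref{E:quseq} and \eqref{E:sizes}, these $n$ contribute $o(1)$.

For each $n$, the points $x+p(n+h)$ span a length $O(LN^{d-1})$, and the long intervals have length $L^2N^{d-1}$. So they fail to lie in one long interval for only $O(|B|/L)$ values of $x$. For these pairs $(x,n)$ we bound the inner average by $K$. Their total contribution, summed over $x$, is $O(K|B|/L)=O(\eta^2|B|)$. Hence the fourth term contributes at most $\ve$ outside a set of $O(\eta^2|B|)$ points.

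\emph{The first term.} Let $r_x(n):=(G-\Phi_B^-)(x+p(n))$, which is bounded by $R+1$. On $B$ we have
\[
(|G-\Phi_B^-|-2/\ve)_+\leq\Psi_B+|\Phi_B^--\Phi_B^+|.
\]
So Lemma~\ref{L:UI} and \eqref{E:second} give $\tau_N(r_x)\leq10\ve$ outside a set of $o(\eta|B|)$ points.

Let $F_0:=\one_B(G-\Phi_B^-)/(R+1)$. Summing Lemma~\ref{L:cell}(3) over cells gives $|\E_{y\in I}F_0(y)c(y)|\leq2/K$ for every short interval $I$ and every $c\in\CC_k$. We apply Proposition~\ref{P:control} to $F_0$, taking each of the other $F_i$ to be $\one_B$ or the indicator function of a level set of $\kappa\circ(G-\Phi_B^-)$ in $B$. There are $O(1)$ such choices, and $N\geq K$. Summing over the core, we obtain
\[
\sum_x\sigma_N(r_x)\ll RK^{-1/C}|B|=\eta^4|B|.
\]
Thus $|\CA|^H\sigma_N(r_x)\leq\ve$ outside a set of $O(\eta^4|B|)$ points. By Lemma~\ref{L:entropy}, the first term contributes at most $30\ve+o(1)$.

The four contributions add up to at most $33\ve+o(1)$, which is less than $40\ve$.
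\end{proof}

\subsection{Proof of Proposition~\ref{P:count}}
Let $\mathcal Z:=\bigcup_{l\geq l_0}\mathcal Z_l$. Then $|\mathcal Z|\ll|\Omega|/l_0$. To each box $B$ with $E_B\neq\emptyset$ we assign the least level $l\geq l_0$ such that $|E_B|\geq2^{-l}|B|$. If $l_0$ is large, Lemma~\ref{L:fresh} shows that a box of level $l$ either has scale less than $4m$ or violates \eqref{E:stale}.

The boxes of the first kind have total length at most $4m|\Omega|$. For those of the second kind we use \eqref{E:energy}. The energy difference between two consecutive dyadic partitions is counted at most $m$ times, so
\[
\sum_j\norm{\Phi_{(d-1)j}-\Phi_{(d-1)j+m}}_2^2\leq m|\Omega|.
\]
Hence all the boxes of level $l$ have total length at most
\[
5m\,\eta^{-(1-\gamma)}|\Omega|\ll2^{l(1-\gamma/2)}|\Omega|.
\]
For $l>l_0$ we have $|E_B|<2^{1-l}|B|$, and for $l=l_0$ we use $|E_B|\leq|B|$. Therefore
\[
\sum_B|E_B|\ll\Bigl(2^{l_0}+\sum_{l>l_0}2^{-\gamma l/2}\Bigr)|\Omega|.
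\]
This completes the proof.\qed

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{T:universal}}
We may assume that $g$ takes values in $[-1,1]$. Fix $\ve,H,L_0$ as in Section~\ref{S:count}. For $x\in X$ let $G_x(y):=g(S^yx)$, and let $X_j$ be the set of $x$ such that $0$ is $j$-bad for $G_x$. This set is measurable, because the admissible sequences at a given scale form a compact set. Note that $y$ is $j$-bad for $G_x$ if and only if $S^yx\in X_j$.

Let $\Omega$ be a box of scale $J$. For $x\in X$ and $y\in\Omega$, let $\nu(x)$ be the number of $j\leq J$ with $x\in X_j$. Let $\nu_y(x)$ be the number of those $j$ for which, in addition, $y$ lies in the core of its box of scale $j$. We have $\nu_y\leq\nu$ and $\E_{y\in\Omega}\nu_y\geq\nu/2$. So for each $x$ we have $\nu_y(x)\geq\nu(x)/4$ for at least a third of the $y\in\Omega$.

For $t>0$, the invariance of $\mu$ and Proposition~\ref{P:count} give
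\[
\mu(\nu\geq4t)\leq3\int\E_{y\in\Omega}\one_{\nu_y(S^yx)\geq t}\,d\mu(x)\ll\frac1{l_0}+\frac{C(l_0)}t.
\]
Letting $J\to\infty$, then $t\to\infty$, and then $l_0\to\infty$, we find that almost every $x$ lies in only finitely many $X_j$. Let $X_0$ be the set of $x$ for which this holds for all rational $\ve\in(0,1/2)$ and all $H,L_0\in\N$.

Now let $x\in X_0$, and let $a$ be deterministic and quantitatively uniform. Given a rational $\ve$, choose $H$ so that \eqref{E:det} holds with $\delta=\ve^4$. This determines $s$, and we choose $L_0$ as in \eqref{E:quseq}. Then $a$ is admissible at all large scales $N=2^j$. So for large $j$ and $2^{j-1}<N'\leq2^j$ we have
\[
\bigl|\E_{n\in[N']}a(n)g(S^{p(n)}x)\bigr|\leq80\ve.
\]
As $\ve$ is arbitrary, \eqref{E:orth} follows.\qed

\subsection{Proof of Proposition~\ref{P:Sside}}
We may assume that $|g|\leq1$. Fix $\ve$ and $H$, and let $r_x(n):=g(S^{p(n)}x)$. Then $\tau_N(r_x)=0$.

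Let $B$ be a box of scale $j$ and $N=2^j$. We apply Proposition~\ref{P:control} to $\one_BG_x$ and the indicator functions of the level sets of $\kappa\circ G_x$ in $B$. We bound its right side using Lemma~\ref{L:anti} with a linear polynomial. Averaging over the core of $B$, integrating in $x$, and using \eqref{E:uL} for $S$ and $g$, we get for large $N$
\[
\int\sigma_N(r_x)\,d\mu(x)\ll_{\ve,H}\bigl(N^{-1}+\theta_2(N^{d-1})\bigr)^{1/C}.
\]
This is summable over $N=2^j$. So for almost every $x$ we have $\sigma_{2^j}(r_x)\to0$ for all rational $\ve$ and all $H$. Lemma~\ref{L:entropy} now gives \eqref{E:orth} for every deterministic $a$.\qed

\subsection{Proof of Theorem~\ref{T:main}}
Suppose first that $T$ is regular, and fix $g\in L^\infty(\mu)$. By the maximal ergodic theorem, the $f\in L^2(\mu)$ for which \eqref{E:main} converges almost everywhere form a closed subspace. By Lemma~\ref{L:orbits} and Theorem~\ref{T:universal}, this subspace contains the quantitatively uniform functions.

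It also contains the eigenfunctions. Indeed, if $Tf=\e(\alpha)f$, we need convergence of $\E_{n\in[N]}\e(n\alpha)g(S^{p(n)}x)$. This follows from the polynomial pointwise ergodic theorem for commuting transformations \cite{B88,MT}, applied to $S$ and the rotation by $\alpha$ on $X\times\T$. So the subspace is all of $L^2(\mu)$.

Suppose now that $S$ is regular, and fix $f\in L^\infty(\mu)$. By Bourgain's maximal inequality \cite{B89}, the $g\in L^2(\mu)$ for which \eqref{E:main} converges almost everywhere form a closed subspace. By Lemma~\ref{L:orbits} and Proposition~\ref{P:Sside}, it contains the quantitatively uniform functions. If $Sg=\e(\alpha)g$, we need convergence of $\E_{n\in[N]}\e(\alpha p(n))f(T^nx)$, and this is a case of the nilsequence Wiener--Wintner theorem \cite{HK}. This completes the proof.\qed

\subsection{Proof of Corollary~\ref{C:unipotent}}
Unipotent translations have zero entropy, so it suffices to show that $T$ is regular. Together with the constants, the real functions $f\in C_c^\infty(G/\Gamma)$ of mean zero span a dense subspace of $L^2$.

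The action of $G$ on $G/\Gamma$ has a spectral gap. So by \cite[Theorem 1.1]{BEG}, for every $\ell\geq2$ there is $c>0$ such that
\[
\Bigl|\int\prod_{i=1}^\ell f(g_ix)\,dx\Bigr|\ll_{f,\ell}\exp\bigl(-c\min_{i\neq i'}\operatorname{dist}(g_i,g_{i'})\bigr),\qquad g_1,\dots,g_\ell\in G,
\]
where $\operatorname{dist}$ is an invariant Riemannian distance on $G$. Moreover, $\operatorname{dist}(u^n,u^{n'})\gg\log|n-n'|$ when $|n-n'|$ is large.

For all but a proportion $O_s(L^{-1/2})$ of the $h\in[-L,L]^s$, the numbers $\omega\cdot h$ are $L^{1/2}$-separated. So the left side of \eqref{E:qu} is $O(L^{-c'})$ for some $c'=c'(s)>0$. Hence $f$ is quantitatively uniform, and Theorem~\ref{T:main} applies.\qed

\end{document}
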